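# Crystal Growth as Re-entry in an Excitable Medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spiral crystal growth has been likened to wave propagation in an excitable medium, but the comparison has been largely qualitative. Here we use it to prove a growth law for groups of screw dislocations in the Burton–Cabrera–Frank model. Let a group have net Burgers vector $Q$, and let its convex hull, of perimeter $P$, be closely lined with dislocations. The surrounding face then gains $|Q|$ layers in the time $T$ that one wave needs to circle the group. In units set by the critical radius and the step speed, $T=P+O(P^{1/3}\ln P)$. For a polygon with sides $L_i$ we obtain the sharp law $T=P+3\sum_i\ln L_i+O(1)$. A row of length $L$ therefore has $T=2L+6\ln L+O(1)$, whereas the formulas in use since 1951 add only a constant to $2L$.

## 1. Introduction

The steps on a crystal face often issue from a group of screw dislocations. Burton, Cabrera and Frank (BCF) argued that $N$ like dislocations in a row of length $L$ deposit $N$ layers while a step travels once round the row [1]. For steps of speed $v_\infty$ and critical radius $\rho_c$, they estimated this time as $(2L+4\pi\rho_c)/v_\infty$. Ohtsuka, Tsai and Giga revised it, heuristically and with numerical support, to about $(2L+19\rho_c)/v_\infty$ [2]. A similar rule had appeared in cardiology, where Wiener and Rosenblueth related the period of a wave re-entering round an obstacle to the obstacle's perimeter [3].

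Cartwright, Checa, Escribano and Sainz-Díaz proposed that BCF growth is itself an excitable medium [4]. They supported this with a coupled map lattice that produces spirals, targets and annihilating fronts, and they left the kinetics aside. Here we make the correspondence quantitative, with proofs. We follow a single wave round the group and determine its period. This establishes the perimeter rule for closely spaced groups, and shows that for long rows the correction to it is logarithmic rather than constant.

## 2. The BCF model

A step of curvature $\kappa$ advances with normal velocity $v_\infty(1-\rho_c\kappa)$. Measuring length in units of $\rho_c$ and time in units of $\rho_c/v_\infty$, we have

$$V=1-\kappa. \tag{1}$$

We use the level-set form of this law [2, 5]. Dislocations with integer Burgers vectors $m_j$ have centres $a_1,\dots,a_N$. Their cores are disjoint closed discs of radius $r\le 1/8$. The face is a disc of radius $\Lambda$, centred at a point $o$ of the convex hull of the $a_j$. Let $W$ be the face minus the cores, with outward normal $\nu$. The height in layers is the multivalued function

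$$v(z,t)=\frac1{2\pi}\Big(u(z,t)-\sum_j m_j\arg(z-a_j)\Big),$$

where $u$ is single-valued, and the steps are the curves on which $v$ is an integer. The equation is

$$v_t=|\nabla v|\Big(1+\operatorname{div}\frac{\nabla v}{|\nabla v|}\Big)\ \text{ in }W,\qquad \partial_\nu v=0\ \text{ on }\partial W. \tag{2}$$

For continuous initial $u$ there is a unique continuous viscosity solution for all time [5]. We allow any such initial state, and assume $Q=\sum_j m_j\neq0$.

An *outer point* is a point of the face at distance at least 4 from both the convex hull and the rim. We define bounds on the period $T$ as follows:

- $T\le T_1$ means that $v(z,t)\ge |Q|t/T_1-\text{const}$ for all $t$, at every outer point.
- $T\ge T_2$ means that $v(z,t)\le |Q|t/T_2+\text{const}$ for all $t$, at every outer point.

These constants may depend on the configuration and the initial state. The growth rate is thus $|Q|/T$.

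Let $K$ be a convex polygon containing all the centres, with $n$ sides of lengths $L_i$ and perimeter $P\geq1$. A segment counts as a polygon with two sides and exterior angles $\pi$. We call $K$ *fenced* if every vertex is a centre and consecutive centres along each side are at most $1/4$ apart. The signs of the $m_j$ and the arrangement inside $K$ are unrestricted.

## 3. Excitable front model

Equation (1) is also the kinematic law of a front in an excitable medium [6]. On the universal cover of $\mathbb R^2\setminus K$ the function $v$ is single-valued. After a reflection if necessary, it drops by $|Q|$ with each clockwise turn. For a fixed level $\lambda$, we regard $\{v\ge\lambda\}$ as the region already visited by one wave. Each further turn of this wave raises the crystal by $|Q|$ layers.

| Quantity | Crystal | Excitable medium |
|---|---|---|
| Level curve of $v$ | Step | Wave front |
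| Core | Dislocation | Inexcitable spot |
| $Q$ | Net Burgers vector | Net number of circulating waves |
| $T$ | Time to deposit $\lvert Q\rvert$ layers | Re-entry period |

We shall trap the wave between explicit fronts. The tool is a standard contact principle (compare [7, 8]), which we prove in the form needed.

**Lemma 1.** *Let $v(z_0,t_0)\ge\lambda$, with $z_0\in\overline W$ and $t_0>0$.*

*(i) There are points $(z,t)$ with $t<t_0$, arbitrarily near $(z_0,t_0)$, at which $v\ge\lambda$.*

*(ii) Let $g$ be smooth. Suppose that at $(z_0,t_0)$ we have $g=0$, $\nabla g\ne0$ and*

$$g_t>|\nabla g|\big(1+\operatorname{div}(\nabla g/|\nabla g|)\big), \tag{3}$$

*together with $\partial_\nu g>0$ if $z_0\in\partial W$. Then the points in (i) can be found in $\{g\le0\}$.*

*For $z_0\in W$ the same holds with $v\le\lambda$, with (3) reversed, and with $\{g\ge0\}$.*

*Proof.* Equation (2) is invariant under nondecreasing relabelling of $v$, so the indicator $\chi$ of $\{v\ge\lambda\}$ is an upper semicontinuous subsolution [7, Ch. 4]. That is, at a local maximum of $\chi-\psi$, the smooth function $\psi$ satisfies either the subsolution inequality or, on $\partial W$, $\partial_\nu\psi\le0$.

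Suppose (i) fails. Take a smooth $\zeta$ with $\zeta(z_0)=0$ and $\partial_\nu\zeta=1$ on $\partial W$, and put
$$\psi=|z-z_0|^2+\delta\zeta+M(t-t_0).$$
Maximize $\chi-\psi$ for $z$ near $z_0$ and $|t-t_0|\le1/(4M)$. For small $\delta$ the maximum has $t\ge t_0$ and $\psi\le0$. Hence $|z-z_0|=O(\delta)$ and $M(t-t_0)=O(\delta^2)$, so it is a local maximum. If it lies on $\partial W$, then $\partial_\nu\psi=\delta+O(\delta^2)>0$. The subsolution inequality must therefore hold, and it bounds $M$. This is absurd, since $M$ is arbitrary.

Suppose (ii) fails. Then $\chi-g\le1$ at nearby earlier points, and by (i) its upper limit at $(z_0,t_0)$ along such points is 1. The maxima over $t<t_0$ of
$$\chi-g-|z-z_0|^4-(t-t_0)^2-\delta/(t_0-t)$$
therefore tend to $(z_0,t_0)$ as $\delta\to0$. At these maxima both alternatives contradict the hypotheses on $g$.

The last assertion follows in the same way from the indicator of $\{v\le\lambda\}$. ∎

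Consider a compact region in $W$ whose smooth boundary moves with $V<1-\kappa$. If $v>\lambda$ on it initially, this remains true, by Lemma 1 applied at the first time of failure. In particular, a disc of radius 2 on which $v>\lambda$ may be held still, or carried anywhere clear of $\partial W$ at speed $1/4$. We call such a disc a *seed*.

## 4. Results

Below, $C$ denotes absolute constants and $C_\alpha$ denotes constants depending only on $\alpha$. Neither depends on $r$, $N$ or the $m_j$.

**Theorem.**

*(a) For any $K$, if $\Lambda\ge CP$, then*
$$T\le P+3\sum_i\ln(1+L_i)+Cn.$$

*(b) If $K$ is fenced and $\Lambda\ge CP$, then*
$$T\ge P/(1+CP^2/\Lambda^2).$$

*(c) If $K$ is fenced, its sides are at least 2, its exterior angles are at least $\alpha$, and $\Lambda\ge C_\alpha P$, then*
$$T\ge P+3\sum_i\ln(1+L_i)-C_\alpha n.$$

Parts (a) and (c) agree up to a constant, however large the polygon. In physical units, a fenced row of length $L\ge2\rho_c$ on a large face has growth rate, in layers per unit time,

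$$\frac{|Q|\,v_\infty}{2L+6\rho_c\ln(L/\rho_c)+O(\rho_c)}. \tag{4}$$

**Corollary.** *Every fenced group with $\Lambda\ge CP^{3/2}$ satisfies*
$$P-C\le T\le P+CP^{1/3}\ln(1+P).$$

*Proof.* The lower bound is (b). By Cauchy's perimeter formula, the equiangular $n$-gons circumscribed about $K$ have mean perimeter $(n/\pi)\tan(\pi/n)\,P\le P+CP/n^2$ when averaged over orientations. Apply (a) to one whose perimeter is at most this mean, with $n=3+\lfloor P^{1/3}\rfloor$. ∎

On each side we use coordinates $x$, measured clockwise from its first vertex, and $y$, measured outwards. All centres then have $y\le0$.

The following remark motivates our fronts but is not used in the proofs. For a nearly straight front $x=t+2\ln w(y,t)$, law (1) becomes $w_t=w_{yy}$. A fence holds the front back like an absorbing wall, so $w\sim yt^{-3/2}e^{-y^2/4t}$ and the front lags by $3\ln t$.

**A wave that stays behind the true one.** Write $\rho=\sqrt{x^2+y^2}$.

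**Lemma 2.** *There are a smooth function $\varphi$ on $\{y>0\}$ with compact sublevel sets, and a constant $\varphi_0$, with the following properties. The regions $\{\varphi\le t\}$, $t\ge\varphi_0$, expand with $V<1-\kappa$. Moreover $\varphi\ge\rho-C$ everywhere, and $\varphi\le\rho+3\ln(1+\rho)+C$ for $y\ge1$.*

*Proof.* Put $\varphi=F(\rho)+G(y)$, where
$$F=\rho+3\ln\rho-4B\rho^{-1/4}\quad(\rho\ge\rho_0),\qquad G=-2\ln y+y^{-1/2},$$
and $F$ is extended smoothly over the disc $\rho<\rho_0$. We choose $B$ below, and then take $\rho_0\ge B^4$ large. The bounds on $\varphi$ and the compactness are immediate.

Let $D=|\nabla\varphi|$ and let $\tau$ be a unit tangent to the level curve. The inequality $V<1-\kappa$ reads
$$\mathcal G:=D-\nabla^2\varphi(\tau,\tau)>1.$$
Put $f=F'$ and $q=-G'=2/y+y^{-3/2}/2$. Direct calculation gives
$$q^2/2-G''\ge y^{-5/2}/4. \tag{5}$$

For $\rho\ge\rho_0$ we have $1\le f\le1+4/\rho$ and $F''<0$. With $c=x/\rho$ and $k=f-qy/\rho$,
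$$D^2=k^2+q^2c^2,\qquad \mathcal G\ge D-\frac f\rho-\frac{G''f^2c^2}{D^2}. \tag{6}$$

If $q\ge10$, then $f\le1.1$ and $D\ge0.89q$. By (5) and (6), $\mathcal G\ge8.9-0.1-0.8>1$.

If $q\le10$, then $y\ge1/5$ and
$$k=1+\rho^{-1}+B\rho^{-5/4}-y^{-1/2}/(2\rho).$$
Thus $|k-1|\le C/\rho$ and $1/2\le k\le D\le12$. Since $D-k=q^2c^2/(D+k)\ge(c^2/D^2)\,q^2k/2$, we obtain
$$\mathcal G\ge k-\frac f\rho+\frac{c^2}{D^2}\Big(\frac{q^2k}2-G''f^2\Big)
\ge1+B\rho^{-5/4}+\frac{c^2y^{-5/2}}{576}-\frac{C_0\,y^{-1/2}}{\rho},$$
where $C_0\geq1$ is independent of $B$. When $y^2\le\rho/(1152C_0)$, we have $c^2\ge1/2$ and the third term dominates the last. Otherwise the last term is at most $C_0(1152C_0)^{1/4}\rho^{-5/4}$ in size. We choose $B$ larger than this coefficient. Then $\mathcal G>1$ for all $\rho\ge\rho_0$.

For $\rho\le\rho_0$ and $y$ small, we have $D\ge q-C$ and $\nabla^2\varphi(\tau,\tau)\le C+Cq^2/D^2$, so again $\mathcal G>1$. The remaining points form a compact subset of $\{y>0\}$. We take $\varphi_0$ above the maximum of $\varphi$ there. ∎

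*Proof of (a).* Choose $\lambda$ so low that, at time zero, one lift of the disc of radius 2 centred at $(0,4)$ on the first side is a seed. The half-plane $y>1$ contains no cores. We use Lemma 2 in this half-plane, with origin at $(0,1)$.

Each point of the fixed compact set $\{\varphi\le\varphi_0\}$ lies in a disc of radius 2 within the half-plane, to which the seed can be carried. Hence $v>\lambda$ on this set after a time $C$. By Lemma 2, the disc centred at $(L_1,4)$ is a seed after a total time $L_1+3\ln(1+L_1)+C$. The regions used stay within distance $2L_1+C$ of the vertex, and so inside the face.

We now carry this seed round the next vertex, on an arc of radius 4, in time at most $C$. We repeat the construction on every side. After the time $T_1$ on the right of (a), the seed is back at its starting place, one turn further along the cover.

After $m$ turns, carry it to any outer point and hold it there. On a fixed branch this gives $v>\lambda+m|Q|$ for all $t\ge mT_1+\text{const}$. ∎

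**A wave that stays ahead of the true one.** Now let $K$ be fenced, so that $r<1/8$. A *leg* along a side of length $L$ is a smooth moving graph $x=X(y,t)$, $y\ge0$, defined on a closed time interval, such that
$$X_t>0,\qquad |X_y|\le1/50,\qquad 0.18\le X(0,t)\le L+0.18,$$
$$X_t>\sqrt{1+X_y^2}+\frac{X_{yy}}{1+X_y^2}, \tag{7}$$
$$X_y\,(y-y_o)>X-x_o\quad\text{wherever the graph meets the rim}. \tag{8}$$
Here $(x_o,y_o)$ is the centre of the face. For $g=X-x$, conditions (7) and (8) are (3) and $\partial_\nu g>0$.

We fasten the graph to the fence by a short arc. Let $s=9/10$, $y_1=s\sqrt3/2$, and
$$\gamma(y)=\sqrt{s^2-(y-y_1)^2}-s/2,\qquad 0\le y\le y_1.$$
Let $b(t)$ be the last centre on the side with $b\le X(0,t)-0.18$. The *hook* is the arc $x=b+\gamma(y)$, which has radius $s$ and starts at $b$. The *front* of the leg is the graph of
$$Z=\min(X,\,b+\gamma)\quad(y\le y_1),\qquad Z=X\quad(y\ge y_1).$$

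We have $0.18\le X(0,t)-b<0.43$, while $\gamma(1/8)<0.17$ and $\gamma(y_1)=0.45$. The bound on $X_y$ therefore shows that the front coincides with the hook for $y\le1/8$, and with $X$ near $y_1$. The front never retreats. It jumps forward when the hook passes to the next centre. Its lift divides the cover into a part behind and a part ahead.

**Lemma 3.** *Suppose that each side carries a leg, and that on the cover the first front of each leg lies ahead of the last front of the preceding leg. If the durations sum to $T_2$, then $T\ge T_2$.*

*Proof.* *Closing the gaps.* On each gap of the fence erect, outside $K$, the thin circular segment of radius $s$ that has the gap as its chord. Call it a *cap*. If $K$ is a segment, erect caps on both sides. A cap has height less than $1/100$, and lies in the isosceles triangle on its chord with base angles $9^\circ$. Let $S$ be the union of $K$ and the caps. Then $E=\overline W\setminus\operatorname{int}S$ is compact and disjoint from $K$.

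A fixed disc of radius $s$ and centre $e$ gives a function $g=s^2-|z-e|^2$ that satisfies (3) on its circle, because $s<1$. Where this circle meets the boundary of a core with centre $a$,
$$\partial_\nu g=(s^2+r^2-|a-e|^2)/r.$$
This is positive whenever $a$ lies in the closed disc.

That is the case for every core meeting the arc of a cap. It is clear if $a$ is an end of the chord. Otherwise $a$ projects onto the chord, since if it did not the core would contain an end of the chord. Also $a$ lies at most $r$ below the chord. Hence $a$ is in the disc.

*The hook is unobstructed.* Seen from $b$, the hook lies within $60^\circ$ of the outward normal $e_y$. Any other centre $a$ has $y\le0$, so its distance from the hook is at least $|a-b|\sin30^\circ>r$. The hook therefore meets only its own core, and there $\partial_\nu g>0$.

Nor does the hook meet a cap at a point $z\ne b$. If it did, the segment from $b$ to $z$ would cross the line of that cap's chord at a point $z'$. This point is either $b$ or has $y>0$, so it is not in the open chord. The segment would then make an angle of at most $9^\circ$ with the direction $e'$ from $z'$ to the far end of the chord. Hence $e'\cdot e_y>0$, and that end would have $y>0$, although it belongs to $K$.

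*There is no contact.* Run the legs cyclically along the cover, using the earlier leg at each instant of change. Let $U(t)$ be the part of the lift of $E$ lying on or ahead of the front. These sets are closed and decrease with $t$. Since $v$ drops by $|Q|$ per turn, we can choose $\lambda$ with $v(\cdot,0)<\lambda$ on $U(0)$. For the same reason, over bounded times $\{v\ge\lambda\}\cap U(0)$ stays in a compact set.

If $v<\lambda$ on $U(t)$ ever fails, there is therefore a first time $t_0>0$ and a point $z_0\in U(t_0)$ with $v(z_0,t_0)\ge\lambda$. There are three possibilities.

- The point $z_0$ is interior to $U(t_0)$ relative to $\overline W$. This contradicts Lemma 1(i).
- It lies on the arc of a cap or on the hook. The nearby points of $\overline W$ outside the corresponding open disc belong to $U(t_0)$, and so to every earlier $U(t)$. This contradicts Lemma 1(ii).
- It lies on the graph of $X$ and not on the hook. Then $y>1/8$, so it is clear of all cores and caps. Nearby points with $x\ge X(y,t)$ belong to $U(t)$. By (7) and (8), this also contradicts Lemma 1(ii).

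Thus $v<\lambda$ on $U(t)$ for all $t$. Since $U(mT_2)$ contains $U(0)$ advanced by $m$ turns, we have $v<\lambda+m|Q|$ on $U(0)$ for $t\le mT_2$. Every outer point has a lift in $U(0)$. ∎

To satisfy (8) we bend the distant part of each graph. Fix a smooth convex function $\eta(y)$ with $\eta=0$ for $y\le\Lambda/4$, $\eta'=1$ for $y\ge\Lambda/2$, and $\eta''\le8/\Lambda$. On any leg $|X-x_o|\le P+1+y/50$. So for $\Lambda\ge CP$ the graph meets the rim only where $y\ge\Lambda/2$. Note also that $y_o\le0$.

*Proof of (b).* Put $\delta=4(P+2)/\Lambda$ and $\mu=1+\delta^2+8\delta/\Lambda$. On the $i$th side take
$$X=0.18+\mu t+\delta\eta(y),\qquad 0\le t\le L_i/\mu.$$
Then (7) holds. At the rim $X_y=\delta$ and $X-x_o\le P+1+\delta(y-\Lambda/4)<\delta y$, which gives (8).

The last front of this leg starts at the next vertex, and its distance from that vertex increases along it. The first front of the next leg is the same curve rotated clockwise through the exterior angle, so it lies ahead. Lemma 3 gives $T\ge P/\mu$. ∎

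*Proof of (c).* Let $\beta=\min(1/50,\tan(\alpha/2))$, $Y=y+2/\beta$ and $\xi=Y/t$. Choose a smooth function $h$ with $0\le h'\le1$, such that $h(\xi)=\xi$ for $\xi\le\beta/2$ and $h=\beta$ for $\xi\ge2\beta$. Let $H'=h$ and $H(0)=0$. On a side of length $L$ we take

$$X=t-3\ln t-40t^{-1/4}+2\ln Y+2Y^{-1/2}-tH(\xi)+\beta\eta(y)+\text{const}. \tag{9}$$

The leg starts at a large time $t_s$ depending only on $\beta$, and the constant is fixed by $X(0,t_s)=2$. It ends at the time $t_e$ when $X(0,t_e)=L+0.18$. Since $X(0,t)=t-3\ln t+O_\alpha(1)$,
$$t_e-t_s\ge L+3\ln(1+L)-C_\alpha,\qquad t_e\le C_\alpha P. \tag{10}$$
For $\Lambda\ge C_\alpha P$ we thus have $h=\beta$ wherever $\eta'\ne0$.

With $q=2/Y-Y^{-3/2}\in(0,\beta]$, the derivatives of (9) are
$$p:=X_y=q-h+\beta\eta',\qquad X_{yy}=q'-h'/t+\beta\eta'',$$
$$X_t=1-3/t+10t^{-5/4}+\xi h-H.$$
Hence $|p|\le\beta$. Also $\xi h-H\ge h^2/2$, because both sides vanish at zero and $\xi h'\ge hh'$. In particular $X_t>0$.

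*Checking (7).* Denote its right side by $\mathcal N$. We use $\sqrt{1+p^2}\le1+p^2/2-p^4/16$, valid for $|p|\le1$.

Where $\xi\le\beta/2$, we have $p=q-\xi$ and $X_{yy}=q'-1/t<0$. Therefore
$$\mathcal N\le1+\frac{p^2}2+X_{yy}+p^2|X_{yy}|-\frac{p^4}{16}\le1+\frac{p^2}2+X_{yy}+4X_{yy}^2.$$
Since $Y\ge100$,
$$\frac{q^2}2+q'\le-\frac{Y^{-5/2}}4,\qquad q\xi=\frac2t-\frac{Y^{-1/2}}t,\qquad 4X_{yy}^2\le\frac{32}{Y^4}+\frac8{t^2}.$$
The terms $3/t$ and $\xi^2/2$ cancel in $X_t-\mathcal N$, leaving
$$X_t-\mathcal N\ge10t^{-5/4}+\frac{Y^{-5/2}}4-\frac{Y^{-1/2}}t-\frac{32}{Y^4}-\frac8{t^2}.$$
Now $32Y^{-4}\le Y^{-5/2}/8$. Separating the cases $Y^2\le t/8$ and $Y^2>t/8$ gives
$$Y^{-1/2}/t\le Y^{-5/2}/8+8^{1/4}t^{-5/4}.$$
Hence $X_t-\mathcal N\ge(2-8^{1/4})t^{-5/4}>0$.

Where $\xi\ge\beta/2$, we have $h\ge\beta/2$, $q\le4/(\beta t)$, $|p|\le h+q$ and $X_{yy}\le8\beta/\Lambda$. Therefore
$$X_t-\mathcal N\ge\frac{\beta^4}{256}-\frac3t-\frac4{\beta t}-\frac{8\beta}\Lambda,$$
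which is positive once $t_s$ and $\Lambda$ are large in terms of $\beta$.

*Checking (8).* At the rim $p=q>0$. Integrating $p$, and using $h-\beta\eta'\ge0$ with value $\beta$ on $2\beta t_e\le y\le\Lambda/4$, gives
$$X-x_o\le P+1+2\ln(1+\Lambda)-\beta(\Lambda/4-2\beta t_e).$$
This is negative for $\Lambda\ge C_\alpha P$, so (8) holds.

*Checking the order at a vertex.* Let the exterior angle be $\alpha_i$. Take the vertex as origin for both the old coordinates $(x,y)$ and the new ones $(x',y')$. The last old front lies in $\{x-\beta y\le0.18\}$, and the first new front lies in $\{x'+\beta y'\ge1\}$.

Consider a point of the new front with polar coordinates $(\rho,\vartheta)$ in the new frame. If $\vartheta<\alpha_i$, it lies beyond the forward edge of the old half-plane, and so is ahead of the old front. Otherwise put $\omega=\arctan\beta\le\alpha_i/2$. Then $0\le\vartheta-\alpha_i+\omega\le\vartheta-\omega<\pi/2$, and
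$$x-\beta y=\frac{\rho\cos(\vartheta-\alpha_i+\omega)}{\cos\omega}\ge\frac{\rho\cos(\vartheta-\omega)}{\cos\omega}=x'+\beta y'\ge1.$$
The point is again ahead. Lemma 3 and (10) now give (c). ∎

## 5. Discussion

Rigorous work on spirals obeying (1) has mostly concerned one centre. Forcadel, Imbert and Monneau constructed the steady spiral and studied its long-time behaviour [9]. Li and Scheel obtained the existence, frequency asymptotics and stability of spirals anchored to a disc [10]. For several centres, Mitake and Tran proved that the highest point of the crystal has an asymptotic growth rate [11]. They also obtained a common rate over the face when the cores are large compared with $\rho_c$, and identified configurations that do not grow. These results do not evaluate the rate of an active group. For three-state excitable automata, which have no curvature law, Gravner, Lyu and Sivakoff related the activity to winding round cycles [12].

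The present theorem evaluates the growth rate for arbitrarily many small cores of either sign. It confirms the leading term of the estimates in [1, 2], and (4) shows that no constant can serve as their correction term for long, close rows. This does not conflict with the simulations of small groups in [2].

Two of our ingredients have precedents. The caps extend the stationary arcs used to prove that a close pair of opposite dislocations is inactive; see [11] and the work of Ohtsuka cited there. The coefficient 3 comes from the same $t^{-3/2}$ decay at an absorbing wall that produces Bramson's delay of Fisher–KPP fronts [13, 14]. Here that decay acts across the direction of travel.

The result has limits. The upper bounds on the growth rate use the zero-flux condition at the cores, which makes a close fence opaque to steps. We claim no such bounds for gaps wider than $\rho_c/4$, for cores that steps can cross, or for points inside the fence. Part (a) needs no fence. We have not computed the bounded term in (4). We treat the BCF step law itself, without nucleation or overlapping diffusion fields, and not the noisy lattice algorithm of [4].

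The theorem can also be read in the opposite direction. With one $m_j$ equal to 1 and the rest zero, it gives the period of a single excitation front circling a palisade of inexcitable spots, and so supplies the curvature correction to the Wiener–Rosenblueth rule for that obstacle. The crystal and the excitable medium thus share a period up to a bounded error, as well as the patterns pointed out in [4].
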